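\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\moi}{moi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential sums and analytic isomorphisms]
{On exponential sums modulo $p^m$ and analytic isomorphisms via a single finite jet}
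\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Veys proved that analytically equivalent hypersurface germs over a
number field have the same Igusa local zeta functions and the same exponential
sums, after a finite extension of the number field and away from finitely many
primes. We give a short proof. The zeta functions are rational of uniformly
bounded degree, so one finite jet of the equivalence suffices to compare them,
and by the Nullstellensatz this jet can be chosen over a number field. We also
give a shorter proof of their second main theorem, on Igusa's conjecture and
the motivic oscillation index for germs equivalent to a Thom--Sebastiani sum of
non-rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant polynomial in $n$ variables over a number field $K$,
and let $P\in K^n$ be a zero of $f$. Consider a $p$-adic field $L\supset K$,
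with valuation ring $\cO_L$, maximal ideal $\cM$ and residue field of
cardinality $q$. We take $p$ so large that $f$ and $P$ are integral. An
additive character $\psi$ of $L$ and a character $\chi$ of $\cO_L^*$ give rise
to the exponential sum and the Igusa local zeta function
\begin{align*}
E_{f,L,P,\psi}&=\int_{P+\cM^n}\psi(f(x))\,|dx|,\\
Z(f,\chi,L,P;s)&=\int_{P+\cM^n}\chi(\ac f(x))\,|f(x)|^s\,|dx|.
\end{align*}
Both are determined by the image $\mu_{f,P}$ under $f$ of the Haar measure on
$P+\cM^n$.

Igusa \cite{Igusa} showed that the poles of the zeta functions govern the decay
of the sums as the conductor $m_\psi$ grows. The best decay rate that is valid
for each $L$ with $p$ large is the \emph{motivic oscillation index}
$\moi_K(f,P)$ of \cite{Cluckers,CMN}; see Section \ref{sec2}. The following are
the cases of a point of Conjectures 1.1 and 1.4 in the paper \cite{NV} of
Nguyen and Veys. The first is a form of Igusa's conjecture.

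\begin{conj}\label{conjexp}
For each $\sigma<\moi_K(f,P)$ there are $C$ and $M$ such that
$|E_{f,L,P,\psi}|\le Cq^{-\sigma m_\psi}$ whenever $L\supset K$, $p\ge M$ and
$m_\psi\ge2$.
\end{conj}

\begin{conj}\label{conjext}
The number $\moi_K(f,P)$ does not change when $K$ is replaced by a finite
extension.
\end{conj}

Nguyen and Veys study these questions under the following equivalence.

\begin{defn}
Let $f,g\in K[x_1,\dots,x_n]$ be non-constant, with zeros $P,Q\in K^n$,
respectively. The pairs $(f,P)$ and $(g,Q)$ are \emph{similar}, written
$(f,P)\sim_K(g,Q)$, if $f=(gv)\circ\theta$ for a biholomorphic germ
$\theta:(\CC^n,P)\to(\CC^n,Q)$ and a holomorphic germ $v$ with $v(Q)\ne0$.
\end{defn}

Our main purpose is to give a simple proof of their first main theorem
\cite[Theorem 1.3]{NV}, which we state in terms of measures.

\begin{thm}[Main theorem 1]\label{main1}
Suppose that $(f,P)\sim_K(g,Q)$. There are a finite extension $K'$ of $K$ and a
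number $M$ such that $\mu_{f,P}=\mu_{g,Q}$ for every non-archimedean local
field $L\supset K'$ of residue characteristic at least $M$. In particular, for
these $L$ and for all $\chi$ and $\psi$,
\[
Z(f,\chi,L,P;s)=Z(g,\chi,L,Q;s)\qquad\text{and}\qquad
E_{f,L,P,\psi}=E_{g,L,Q,\psi}.
\]
\end{thm}

The proof in \cite{NV} matches Denef's formulas for $f$ and $g$ term by term.
It lifts $\theta$ to functorial resolutions, makes the map between the special
fibres algebraic by GAGA, compares Kummer coverings on the strata, and descends
all these data to a number field.

We do not compare resolutions at all. Unrelated resolutions of $f$ and $g$
provide two integers that are independent of $L$: an exponent $d$ such that
both measures are invariant under $d$th powers of units, and a bound $\delta$
such that the measures are equal as soon as they agree on elements of valuation
at most $\delta$. So only the $\delta$-jet of the similarity matters. Such a
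jet is a solution of finitely many polynomial equations, hence one exists over
a number field, and a change of variables finishes the proof. Besides the
existence of a resolution, we use only the Nullstellensatz and Hensel's lemma.
The specialization of finite jets already occurs in the proof of
\cite[Theorem 6.3]{NV}, where the number field depends on the order of the jet.
The observation here is that a single order suffices. For related invariance
results on motivic zeta functions, see \cite{LY}.

The bound on the degree also shortens the proof of the second main theorem
\cite[Theorem 1.6]{NV}, from which Nguyen and Veys obtain Igusa's conjecture
for $A$-$D$-$E$ singularities and in three variables.

\begin{thm}[Main theorem 2]\label{main2}
Suppose that $(f,P)\sim_K(g,Q)$, where $g=g_1+\dots+g_r$ is a sum of
polynomials in disjoint sets of variables and $Q=(Q_1,\dots,Q_r)$. Suppose that
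each hypersurface $g_i=g_i(Q_i)$ has a non-rational singularity at $Q_i$, and
let $c_i$ be its log canonical threshold there. Then Conjectures \ref{conjexp}
and \ref{conjext} hold for $(f,P)$, and $\moi_K(f,P)=c_1+\dots+c_r$.
\end{thm}

Here we keep the strategy of \cite{NV}, which is to transport the estimate of
Cluckers, Musta\c t\u a and Nguyen \cite{CMN} by means of Frobenius weights on
jet spaces. We no longer need motivic integration and its transfer principle,
the lower bounds of Bombieri and Katz, or the uniformity result adapted from
\cite{CN}. At one point we use an ingredient that is not in \cite{NV}. To see
that the index is not larger than $\sum c_i$, one must rule out that the sums
for the different $g_i$ are large only along disjoint progressions of
conductors. For this additivity \cite[Corollary 6.5]{NV} refers to
\cite[Section 5.1]{DenefReport}; we include a proof, based on a vanishing
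theorem of Kov\'acs.

Section \ref{sec2} fixes the notation and derives the form of Denef's formula
that we need. Theorem \ref{main1} is proved in Section \ref{sec3}. The
remaining sections concern only Theorem \ref{main2}: we bound the sums for a
fixed conductor in Section \ref{sec4}, make the bound uniform in Section
\ref{sec5}, and show that it is sharp in Section \ref{sec6}.

\section{Exponential sums and Igusa local zeta functions}\label{sec2}

\subsection{Setup}

By a \emph{local field over $K$} we mean a non-archimedean local field $L$, of
any characteristic, with a ring homomorphism $\cO_K\to\cO_L$. We write $\pi$
for a uniformizer, $k$ for the residue field, $p$ for its characteristic and
$q$ for its cardinality, and we put $\ac(y)=y\pi^{-\ord y}$. The Haar measure
gives $\cO_L^n$ volume $1$. The symbol $\cM^n$ always denotes the Cartesian
power; other exponents on $\cM$ denote powers of the ideal. The conductor
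$m_\psi$ is the least $m$ such that $\psi$ is trivial on $\cM^m$.

The phrase ``for $p\gg0$'' refers to a bound that depends only on data fixed
over a number field, and not on $L$ or $k$. For example, finitely many given
non-zero elements of $K$ define units of $\cO_L$ for $p\gg0$. After a
translation we assume from now on that $P=Q=0$, and we write $\mu_f$ and
$E_{f,L,\psi}$.

For $L$ of characteristic zero, let $\sigma_{f,L}\le+\infty$ be the infimum of
$-\Re(s)$ over the poles $s$ of $(q^{s+1}-1)Z(f,1,L,0;s)$ and of all
$Z(f,\chi,L,0;s)$ with $\chi\ne1$. By definition,
\[
\moi_K(f,0)=\lim_{M\to\infty}\ \inf\{\sigma_{f,L}\mid L\supset K,\ p\ge M\}.
\]
For $p\gg0$, no non-zero critical value of $f$ lies in $\cM$. Then Igusa's
asymptotic expansion \cite[Corollary 1.4.5]{DenefReport} gives
\begin{equation}\label{igusa}
\sigma_{f,L}=\sup\{\sigma\mid q^{\sigma m_\psi}E_{f,L,\psi}
\text{ is bounded for }m_\psi\ge1\}.
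\end{equation}
We need (\ref{igusa}) only for Theorem \ref{main2}.

\subsection{Denef's formula}

Let $X$ be an affine open neighbourhood of $0$ in $\AA^n_K$. By
\cite{Hironaka} there is a projective birational morphism $h:Y\to X$ over $K$,
with $Y$ smooth, which is an isomorphism over $\{f\ne0\}$ and for which
\[
\dv(f\circ h)=\sum_{i\in I}N_iE_i\qquad\text{and}\qquad
K_{Y/X}=\sum_{i\in I}(\nu_i-1)E_i,
\]
where $\sum E_i$ has simple normal crossings and $N_i,\nu_i\ge1$. Put
\[
\delta_f=\sum_{i\in I}N_i\qquad\text{and}\qquad
\Pi_f(T)=\prod_{i\in I}(1-q^{-\nu_i}T^{N_i}).
\]
For $p\gg0$ these data reduce to $k$, and for $b\in h^{-1}(0)(k)$ we put
$I_b=\{i\mid b\in E_i\}$. This set is non-empty because $f(0)=0$. Finally, for
$j\ge0$ and $a\in k^*$, let
\[
B_{j,a}=\{y\in L\mid \ord y=j,\ \overline{\ac(y)}=a\},\qquad
W_{f,a}(T)=\sum_{j\ge0}\mu_f(B_{j,a})T^j .
\]
The next lemma is Denef's computation \cite{Denef87,Denef91}, expressed in
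terms of $\mu_f$.

\begin{lem}\label{denef}
Let $d$ be a common multiple of the $N_i$. The following holds for all local
fields over $K$ with $p\gg0$.
\begin{itemize}
\item[(i)] We have $\mu_f(\{0\})=0$, and $\mu_f$ is invariant under
multiplication by $d$th powers of units, in particular by $1+\cM$.
\item[(ii)] We have
\begin{equation}\label{formula}
W_{f,a}(T)=q^{-n}\sum_{b\in h^{-1}(0)(k)}\varepsilon_{b,a}
\prod_{i\in I_b}\frac{(q-1)T^{N_i}}{q^{\nu_i}-T^{N_i}},
\end{equation}
where $\varepsilon_{b,a}$ is the proportion of $\xi\in(k^*)^{I_b}$ with
$u_b\prod\xi_i^{N_i}=a$, for some $u_b\in k^*$ depending only on $b$. In
particular, $\Pi_fW_{f,a}$ is a polynomial of degree at most $\delta_f$.
\end{itemize}
\end{lem}

\begin{proof}
Cover $Y$ by finitely many charts with \'etale coordinates in which $f\circ h$
and the Jacobian of $h$ are units times monomials. For $p\gg0$ all of this is
defined over $\cO_L$, and $p\nmid d$. As $h$ is proper, it identifies the
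points of $Y(\cO_L)$ reducing into $h^{-1}(0)(k)$ with $\cM^n$, outside the
zero sets of $f\circ h$ and $f$, which have measure zero.

Fix $b\in h^{-1}(0)(k)$. By Hensel's lemma, the coordinates of a chart, centred
at $b$, identify the points reducing to $b$ with $\cM^n$. There the Jacobian
has absolute value $\prod_{i\in I_b}|y_i|^{\nu_i-1}$, and
$f\circ h=u(y)\prod_{i\in I_b}y_i^{N_i}$ with $u\in\cO_L[[y]]^*$. Pick
$i\in I_b$. Since $p\nmid N_i$, the series $(u/u(0))^{1/N_i}$ has integral
coefficients. Multiplying $y_i$ by it is an isometric bijection of $\cM^n$
that preserves the absolute value of each coordinate. So we may assume that $u$
is constant. We let $u_b$ be its residue, which is the value at $b$ of the unit
given by the chart.

Hence $\mu_f$ is the sum over $b$ of the images of the measures
$\prod_{i\in I_b}|y_i|^{\nu_i-1}|dy|$ on $\cM^n$ under the monomials
$u\prod_{i\in I_b}y_i^{N_i}$. Multiplying one $y_i$ by $z^{d/N_i}$, with $z$ a
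unit, multiplies the monomial by $z^d$. This proves (i), since all elements of
$1+\cM$ are $d$th powers. Summing the geometric series over $\ord y_i\ge1$
gives (ii).
\end{proof}

Each $B_{j,a}$ is a coset of the compact group $1+\cM$. So by (i) the
restriction of $\mu_f$ to $B_{j,a}$ is a multiple of the Haar measure, and
\emph{the series $W_{f,a}$ determine $\mu_f$}.

\section{Proof of Main theorem 1}\label{sec3}

\begin{lem}\label{jet}
Suppose that $(f,0)\sim_K(g,0)$, and let $d,\delta\ge1$ be integers. There are
a finite extension $K'$ of $K$ and polynomials $w$ and
$\phi=(\phi_1,\dots,\phi_n)$ over $K'$ such that $\phi(0)=0$,
$w(0)\det\phi'(0)\ne0$ and
\begin{equation}\label{cong}
f\equiv w^d\cdot(g\circ\phi)\mod (x_1,\dots,x_n)^{\delta+1}.
\end{equation}
\end{lem}

\begin{proof}
Take as unknowns the coefficients of $w$ and $\phi$ up to degree $\delta$,
together with an inverse of $w(0)\det\phi'(0)$. The conditions form a finite
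system of polynomial equations over $K$. It has a complex solution: write
$f=(gv)\circ\theta$, and truncate the Taylor series of $\theta$ and of a $d$th
root of the unit $v\circ\theta$. By the Nullstellensatz it has a solution in a
finite extension of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose any resolutions of $f$ and $g$ as in Section \ref{sec2}. Let $d$ be a
common multiple of the multiplicities $N_i$ of both, and let
$\delta=\delta_f+\delta_g$. Take $K'$, $w$ and $\phi$ from Lemma \ref{jet}.
Let $L$ be a local field over $K'$ with $p\gg0$, so that Lemma \ref{denef}
applies to $f$ and $g$, all polynomials in (\ref{cong}) are integral, and
$w(0)$ and $\det\phi'(0)$ are units.

By Hensel's lemma, $\phi$ is a measure preserving bijection of $\cM^n$. For
$x\in\cM^n$, the element $w(x)$ is a unit and
\[
f(x)\equiv w(x)^d\,g(\phi(x))\mod\cM^{\delta+1}.
\]
Let $j\le\delta$ and let $\Gamma$ be a coset of the $d$th powers in $k^*$. The
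congruence shows that $f(x)$ lies in $\bigcup_{a\in\Gamma}B_{j,a}$ if and only
if $g(\phi(x))$ does. So $\mu_f$ and $\mu_g$ give this union the same mass. By
Lemma \ref{denef}(i), both divide that mass equally among the $B_{j,a}$,
$a\in\Gamma$. Therefore
\[
W_{f,a}\equiv W_{g,a}\mod T^{\delta+1}\qquad\text{for all }a\in k^*.
\]
By Lemma \ref{denef}(ii), $\Pi_f\Pi_g(W_{f,a}-W_{g,a})$ is a polynomial of
degree at most $\delta$. It is divisible by $T^{\delta+1}$, so it is zero.
Hence $W_{f,a}=W_{g,a}$ for all $a$, that is, $\mu_f=\mu_g$.
\end{proof}

\begin{remark}
The proof needs only a formal similarity, and it applies as well to local
fields over $K'$ of large positive characteristic.
\end{remark}

\section{Positive characteristic analogues and their weights}\label{sec4}

This section is a condensed version of arguments in Sections 4 and 6 of
\cite{NV}.

\subsection{Jet polynomials and cohomology}

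Let $k$ be a finite field with a homomorphism $\cO_K\to k$ and $p\gg0$, and let
$\Psi$ be a non-trivial additive character of $k$. For $m\ge1$, let $J$ be the
affine space of jets $x(t)\in(tk[t]/(t^m))^n$, and write
$f(x(t))=\sum_{j<m}f_j(x)t^j$, so that $f_0=0$. Put
\begin{equation}\label{em}
e_m=e_m(f,\Psi)=q^{-mn}\sum_{x\in J(k)}\Psi(f_{m-1}(x)).
\end{equation}

For a regular function $\varphi$ on a $k$-variety $V$, we write
$H^i(V,\varphi)=H^i_c(V_{\bar k},\varphi^*\cL_\Psi)$, where $\cL_\Psi$ is the
$\ell$-adic Artin--Schreier sheaf and $\overline\QQ_\ell$ is identified with
$\CC$. We use the trace formula, excision, the K\"unneth formula and the
vanishing of $H^*(\AA^1,\mathrm{id})$ \cite[Sommes trig.]{SGA}, and the
following results.
\begin{itemize}
\item[(a)] The group $H^i(V,\varphi)$ vanishes for $i>2\dim V$. Each Frobenius
eigenvalue on it has absolute value $q^{j/2}$ for an integer $j\le i$, with
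$j=i$ if $i=2\dim V$ \cite{WeilII}.
\item[(b)] The total dimension of $H^*(\AA^N,\varphi)$ is bounded in terms of
$N$ and $\deg\varphi$ \cite{Katz}.
\item[(c)] Let $c=\lct_0(f)\le1$. Over a neighbourhood of $0$, the $l$th jet
scheme of the complex hypersurface $f=0$ has dimension at most $(l+1)(n-c)$
\cite{Mustata}.
\item[(d)] There is a constant $C$ such that
$|E_{f,L,\psi}|\le Cm_\psi^{n-1}q^{-cm_\psi}$ for all local fields over $K$
with $p\gg0$ and all $m_\psi\ge2$ \cite[Theorem 1.5]{CMN}.
\end{itemize}
Note that $e_m=E_{f,k((t)),\psi}$ for the character
$\psi(\sum a_it^i)=\Psi(a_{m-1})$, which has conductor $m$.

\begin{lem}\label{contact}
Let $p>m\ge2$ and $J_f=\{f_1=\dots=f_{m-2}=0\}\subset J$. Then
$H^*(J,f_{m-1})=H^*(J_f,f_{m-1})$.
\end{lem}

\begin{proof}
The complement of $J_f$ is stratified by the sets
$V=\{\ord_tf(x(t))=j\}$, $1\le j\le m-2$. The substitution
$t\mapsto t+at^{m-j}$ is a unipotent linear automorphism $\tau_a$ of $J$. It
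preserves $V$ and $f_j|_V$, and it adds $jaf_j$ to $f_{m-1}|_V$. Hence
\[
(V\cap\{f_{m-1}=0\})\times\AA^1\to V:\quad (x,y)\mapsto\tau_{y/(jf_j(x))}(x)
\]
is an isomorphism that turns $f_{m-1}$ into $y$. So $H^*(V,f_{m-1})=0$ by the
K\"unneth formula, and we conclude by excision.
\end{proof}

\subsection{Weights and similarity}

Call a real number $\sigma$ \emph{admissible} for $f$ if for each $m\ge2$ there
is $M_m$ such that, for $p\ge M_m$ and all $\Psi$, every Frobenius eigenvalue
on $H^*(J,f_{m-1})$ has absolute value at most $q^{m(n-\sigma)}$. By (b) and
the trace formula, there are then constants $C_m$ with
\begin{equation}\label{fixedm}
|e_m(f,\Psi)|\le C_mq^{-\sigma m}\qquad\text{for $m\ge2$, $p\ge M_m$ and all }\Psi.
\end{equation}

\begin{prop}\label{weights}
\textup{(1)} The number $c=\lct_0(f)$ is admissible for $f$.

\textup{(2)} If $\sigma_i$ is admissible for $g_i$, and the $g_i$ have disjoint
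variables, then $\sum\sigma_i$ is admissible for $\sum g_i$.

\textup{(3)} If $(f,0)\sim_K(g,0)$ and $\sigma$ is admissible for $g$, then it
is admissible for $f$.
\end{prop}

\begin{proof}
Fix $m\ge2$; the bound on $p$ may now depend on $m$.

(1) For $p\gg0$, the dimension $N$ of $J_f$ is the same as over $\CC$. So (c)
gives $N\le(m-1)(n-c)+n\le m(n-c)+1$. Suppose that an eigenvalue $\alpha$ on
$H^*(J_f,f_{m-1})$ satisfies $|\alpha|>q^{m(n-c)}\ge q^{N-1}$. By (a), either
$|\alpha|=q^N$ and $\alpha$ occurs only in degree $2N$, or
$|\alpha|=q^{N-1/2}$ and $\alpha$ occurs only in degree $2N-1$. In both cases
it does not cancel in the trace formula. Thus $1/\alpha$ is a pole of
$\sum_{l\ge1}s_lT^l$, where $s_l$ is the sum of $\Psi\circ\Tr\circ f_{m-1}$
over $J(\FF_{q^l})$. But $s_l=O(q^{lm(n-c)})$ by (d), applied to
$\FF_{q^l}((t))$, so the series converges at $1/\alpha$. This is a
contradiction.

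(2) This is the K\"unneth formula.

(3) Apply Lemma \ref{jet} with $d=1$ and $\delta=m-1$. For $p\gg0$, the
resulting $w$ and $\phi$ reduce to a finite extension $k'$ of $k$. Over $k'$,
the map $\phi$ induces an automorphism of $J$ that carries $J_f$ onto $J_g$,
and $f_{m-1}=w(0)\,g_{m-1}\circ\phi$ on $J_f$. By Lemma \ref{contact}, if
$\alpha$ is an eigenvalue for $f$ over $k$, then $\alpha^{[k':k]}$ is an
eigenvalue for $g$ over $k'$, for the character
$a\mapsto\Psi(\Tr_{k'/k}(w(0)a))$. Hence $|\alpha|\le q^{m(n-\sigma)}$.
\end{proof}

\section{Link with characteristic zero and uniformity}\label{sec5}

Put $W=\sum_{a\in k^*}W_{f,a}$. It is given by (\ref{formula}) with
$\varepsilon_{b,a}$ replaced by $1$.

\begin{lem}\label{transfer}
Let $L$ be a local field over $K$ with $p\gg0$. Let $\psi$ have any conductor
$m\ge1$, and define $\Psi$ by $\Psi(\bar a)=\psi(a\pi^{m-1})$. Then
$E_{f,L,\psi}=e_m(f,\Psi)$. Moreover,
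\begin{equation}\label{series}
\cE(T):=\sum_{m\ge1}e_m(f,\Psi)T^{m-1}
=\frac{W(1)-W(T)}{1-T}+\sum_{a\in k^*}\Psi(a)W_{f,a}(T).
\end{equation}
In particular, $\Pi_f\cE$ is a polynomial of degree at most $\delta_f$.
\end{lem}

\begin{proof}
As $\mu_f$ is a multiple of the Haar measure on $B_{j,a}$, the integral of
$\psi$ over $B_{j,a}$ vanishes for $j\le m-2$. So
\[
E_{f,L,\psi}=\mu_f(\cM^m)+\sum_{a\in k^*}\Psi(a)\mu_f(B_{m-1,a}),
\]
which is the coefficient of $T^{m-1}$ on the right of (\ref{series}). By
(\ref{formula}) it depends only on $m$, $k$ and $\Psi$, and for $L=k((t))$ it
equals $e_m(f,\Psi)$.
\end{proof}

The idea of passing from fixed conductors to all conductors comes from
\cite{CN} and \cite[Corollary 5.5]{NV}. Our proof rests on the fact that an
algebraic integer is zero if all its conjugates have absolute value less
than $1$.

\begin{prop}\label{uniform}
Let $0<\sigma\le n$ and suppose that \textup{(\ref{fixedm})} holds. Then there
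are $C$ and $M$ such that
$|E_{f,L,\psi}|\le Cm_\psi^{\#I}q^{-\sigma m_\psi}$ for all local fields over
$K$ with $p\ge M$ and all $m_\psi\ge1$.
\end{prop}

\begin{proof}
Since $e_1=q^{-n}$, the bound (\ref{fixedm}) also holds for $m=1$. Write
$\Pi_f=\Pi_+\Pi_-$, where $\Pi_+$ collects the factors with
$\nu_i\ge\sigma N_i$. Choose $0\le\tau<\sigma$ with $\nu_i\le\tau N_i$ for the
other factors. Let $\Pi_+\cE=\sum_j\gamma_jT^j$. By (\ref{fixedm}), for each
$j$ there is $C'_j$ such that
\begin{equation}\label{gamma}
|\gamma_j|\le C'_jq^{-\sigma(j+1)}
\end{equation}
for all $\Psi$, once $p$ is large in terms of $j$.

Put $B=n(\delta_f+1)+\sum_i\nu_i$. By (\ref{em}), the polynomial $q^B\Pi_f\cE$
has coefficients in $\ZZ[e^{2\pi i/p}]$. Dividing by $\Pi_-$, we see that
$q^{B+\lfloor\tau j\rfloor}\gamma_j$ lies in this ring too. Its conjugates are
obtained by changing $\Psi$, so by (\ref{gamma}) they have absolute value at
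most $C'_jq^{B-(\sigma-\tau)j}$. Fix $j_0$ with $(\sigma-\tau)j_0\ge B+1$. Then
for $p\gg0$ we have $\gamma_j=0$ for $j_0\le j\le j_0+\delta_f$. Both $\Pi_-$
and $\Pi_-\sum\gamma_jT^j$ are polynomials of degree at most $\delta_f$, so
each later $\gamma_j$ is a linear combination of the preceding $\delta_f$ ones.
Hence $\gamma_j=0$ for all $j\ge j_0$.

Thus $\cE=\Pi_+^{-1}\sum_{j<j_0}\gamma_jT^j$. The coefficient of $T^l$ in
$\Pi_+^{-1}$ lies between $0$ and $(l+1)^{\#I}q^{-\sigma l}$. We conclude by
(\ref{gamma}) for the finitely many $j<j_0$, and by Lemma \ref{transfer}.
\end{proof}

\section{Non-rational singularities and Main theorem 2}\label{sec6}

\subsection{A point count}

We recall the vanishing theorem of Kov\'acs \cite[Theorem 1.2]{Kovacs}; see
also \cite{Fujino}. \emph{Let $(X,\Delta)$ be a $\QQ$-factorial log canonical
pair in characteristic zero and $h:Y\to X$ a log resolution. If $S$ is the sum
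of the prime divisors on $Y$ of discrepancy $-1$, then $R^ih_*\cO_Y(-S)=0$ for
$i>0$.} The passage from such a statement to a congruence is standard; compare
\cite{Esnault}.

Let $c=\lct_0(f)$, the minimum of $\nu_i/N_i$ over the $E_i$ that meet
$h^{-1}(0)$. For $b\in h^{-1}(0)(k)$ put
\[
I_b^c=\{i\in I_b\mid\nu_i=cN_i\}\qquad\text{and}\qquad n_b=\sum_{i\in I_b^c}N_i.
\]

\begin{lem}\label{count}
Suppose that $D=\dv(f)$ has a non-rational singularity at $0$. Then $h$ can be
chosen such that, for $p\gg0$, the number of $b\in h^{-1}(0)(k)$ with
$n_b\ge2$ is congruent to $1$ modulo $p$.
\end{lem}

\begin{proof}
Choose $X$ such that $(X,cD)$ is log canonical. Let $h$ be a composition of
blow-ups with smooth centres for which the strict transform $\tilde D$ of
$D_{\mathrm{red}}$ is smooth. Let $S$ be the union of the $E_i$ with
$\nu_i=cN_i$ and $N_i\ge2$. If $\nu_i=cN_i$ and $N_i=1$, then $c=\nu_i=1$, so
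$E_i$ is one of the disjoint components of $\tilde D$. Hence we have to count
the $k$-points of $S_0=S\cap h^{-1}(0)$.

The scheme $S_0$ is non-empty. This is clear if $c<1$. If $c=1$ and $S_0$ were
empty, then $(X,D)$ would be purely log terminal near $0$. So $D$ would be
normal and log terminal there, and would have rational singularities
\cite[5.50, 5.51 and 5.22]{KM}.

\smallskip
We next arrange that $S$ is as in the theorem of Kov\'acs. If $c<1$, take
$\Delta=cD$. If $c=1$, then $D$ is reduced on $X$ and $F=h^*D-\tilde D$ is
exceptional. Choose an exceptional divisor $G\ge F$ such that $\cO_Y(-G)$ is
globally generated, by taking for $-G$ a large multiple of an $h$-ample
exceptional divisor. If a component $E_i$ of $G-F$ meets $\tilde D$, blow up
$E_i\cap\tilde D$ and pull back $G$. This leaves $\tilde D$ unchanged, keeps
$G-F$ effective, and subtracts $E_i\cap\tilde D$ from $(G-F)|_{\tilde D}$.
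After finitely many steps $G-F$ is disjoint from $\tilde D$.

Now $\cO_Y(-F)$ is generated by $f\circ h$ outside $\tilde D$, and by the
sections of $\cO_Y(-G)$ outside $G-F$. By Bertini's theorem there is a regular
function $f'$ on $X$ with $\dv(f'\circ h)=F+D'$, where $D'+\sum E_i$ is reduced
with simple normal crossings. Then $\Delta=\frac12\dv(ff')$ has pull-back
$F+\frac12\tilde D+\frac12D'$, so it has the required property.

\smallskip
We thus have $R^ih_*\cO_Y(-S)=0$ for $i>0$. Also $R^ih_*\cO_Y=0$ for $i>0$ and
$h_*\cO_Y=\cO_X$. These statements persist over $k$ for $p\gg0$. They imply
that $R^ih_*\cO_S=0$ for $i>0$ and that $\cO_X\to h_*\cO_S$ is surjective. Let
$\Lambda$ be the strict henselization of $X_{\bar k}$ at $0$. Then
$H^0(S_\Lambda,\cO)$ is a non-zero quotient of $\Lambda$, so the map
$y\mapsto y^p-y$ on it is surjective with kernel $\FF_p$. By the
Artin--Schreier sequence and proper base change, the \'etale cohomology
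$H^*(S_{0,\bar k},\FF_p)$ is $\FF_p$, concentrated in degree $0$. Finally,
$\#S_0(k)$ is congruent modulo $p$ to the alternating trace of Frobenius on
this cohomology \cite[Fonctions $L$ mod $\ell^n$ et modulo $p$]{SGA}.
\end{proof}

\subsection{A lower bound}

The point of the next statement is that the residue class $2$ does not depend
on $f$.

\begin{prop}\label{lower}
Take $f$ and $h$ as in Lemma \ref{count}, and let $d$ be a common multiple of
the $N_i$. For each $k$ with $p\gg0$ there is $\kappa>0$ such that
$|e_m(f,\Psi)|\ge\kappa q^{-cm}$ for all $\Psi$ and all large
$m\equiv2\bmod d$.
\end{prop}

\begin{proof}
Let $m=2+dj$. As $m-1$ is prime to $d$, only points $b$ with
$\gcd\{N_i\mid i\in I_b\}=1$ contribute to the coefficient of $T^{m-1}$ in
(\ref{formula}), and for those $\varepsilon_{b,a}=1/(q-1)$. So by
(\ref{series}), $e_m$ is the coefficient of $T^{m-1}$ in
\[
A(T)=\frac{W(1)-W(T)}{1-T}-\frac{W(T)}{q-1}
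=\frac{W(1)}{1-T}-\frac{(q-T)W(T)}{(q-1)(1-T)}.
\]
This rational function is bounded at infinity. Its poles have the form
$\zeta q^\lambda$ with $\zeta^d=1$ and $\lambda=\nu_i/N_i\ge c$. The residue
theorem for $A(T)T^{-m}dT$ gives
\[
e_{2+dj}=\sum_{\lambda\ge c}R_\lambda(j)\,q^{-\lambda dj}
\]
with polynomials $R_\lambda$, where $-R_c(0)$ is the sum of the residues of
$A(T)T^{-2}dT$ at the points $\zeta q^c$. It suffices to show that
$R_c(0)\ne0$.

Substituting $T=q^cU$, we find that $(q-1)q^nR_c(0)$ equals
\[
\sum_{b\in h^{-1}(0)(k)}\ \sum_{\zeta^d=1}\Res_{U=\zeta}
\frac{q^{1-c}-U}{(1-q^cU)\,U^2}
\prod_{i\in I_b}\frac{(q-1)U^{N_i}}{q^{\nu_i-cN_i}-U^{N_i}}\,dU .
\]
We reduce this modulo a prime of $\overline\QQ$ above $p$. Since $p\nmid d$,
each denominator is a power of $U-\zeta$ times a polynomial whose value at
$\zeta$ is a unit at that prime. So taking residues commutes with reduction.
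The form indexed by $b$ reduces to
\[
\omega_b=\frac{\eta-U}{U^2}\prod_{i\in I_b^c}\frac{U^{N_i}}{U^{N_i}-1}\,dU,
\]
where $\eta=1$ if $c=1$ and $\eta=0$ if $c<1$. If $n_b=0$, then $\omega_b$ has
no pole at a root of unity. The same holds if $n_b=1$, because then $c=1$ and
$\omega_b=-dU/U$. If $n_b\ge2$, then $\omega_b$ is regular at $0$ and has
residue $1$ at infinity, so its residues at the roots of unity add up to $-1$.
By Lemma \ref{count}, $(q-1)q^nR_c(0)$ reduces to $-1$.
\end{proof}

\subsection{Proof of Main theorem 2}

We may assume that $P=Q=0$ and $g_i(0)=0$ for all $i$. Put $\sigma=\sum c_i$,
so that $0<\sigma\le r\le n$, and let $K_1$ be any finite extension of $K$.

By Proposition \ref{weights}, $\sigma$ is admissible for $f$. So Proposition
\ref{uniform} gives
\begin{equation}\label{final}
|E_{f,L,\psi}|\le Cm_\psi^{\#I}q^{-\sigma m_\psi}
\end{equation}
for all local fields over $K$ with $p\gg0$ and all $m_\psi\ge1$. By
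(\ref{igusa}), $\moi_{K_1}(f,0)\ge\sigma$.

For the reverse inequality, let $L$ contain a compositum of $K_1$ and the field
$K'$ of Theorem \ref{main1}. Such $L$ exist for every $p$, and for $p\gg0$ we
have
\[
E_{f,L,\psi}=E_{g,L,\psi}=\prod_{i=1}^rE_{g_i,L,\psi}.
\]
Apply Lemma \ref{transfer} and Proposition \ref{lower} to each $g_i$, with a
common $d$. We obtain $\kappa>0$, depending on $L$, such that
$|E_{f,L,\psi}|\ge\kappa q^{-\sigma m_\psi}$ for all large
$m_\psi\equiv2\bmod d$. By (\ref{igusa}), $\sigma_{f,L}\le\sigma$.

Therefore $\moi_{K_1}(f,0)=\sigma$ for every $K_1$, which proves Conjecture
\ref{conjext}. Conjecture \ref{conjexp} follows from (\ref{final}), because
$m^{\#I}2^{-\epsilon m}$ is bounded in $m$ for each $\epsilon>0$. \qed

\end{document}
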